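\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{informal}{Informal Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prof}{\boldsymbol{\mu}}
\newcommand{\tops}{\mathbf{z}}
\newcommand{\rtree}{\rho_{\mathrm{tree}}}
\newcommand{\rdict}{\rho_{\mathrm{dict}}}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}\ }
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\diam}{diam}

\title{Tight Bounds for Strategyproof Facility Location\\ with Multiple Locations per Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

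\begin{document}
\maketitle

\begin{abstract}
We consider locating one facility, without payments, for agents who each control several locations. An agent pays the total distance from her locations to the facility, and the goal is to minimize the expected sum of these costs. Procaccia and Tennenholtz (EC 2009) introduced this game on the line. Since the work of Lu, Wang, and Zhou (WINE 2009), the best approximation ratio of a randomized strategyproof mechanism has been known only to lie between $1.33$ and $3$.

We show that the answer is $2$, on the line and on every tree. The median mechanism and random dictatorship both have ratio $3$, but they reach it on opposite kinds of instances. Mixing them gives $7/3$, and a finer mixture, which we call Concordant Pair, gives $2$. For the matching lower bound we prove that a strategyproof mechanism with bounded ratio cannot use the strength of an agent's preference for her majority location. The same argument shows that trees are special: on every network that has a cycle, and in every Euclidean space of dimension at least two, the optimal ratio is $3$. In all these spaces we determine the optimal ratio exactly, for every vector of relative agent sizes, as the number of locations grows.
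\end{abstract}

\section{Introduction}\label{sec:intro}

One facility is to serve $n$ agents, each of whom speaks for several locations, as a company does for its branches. Each agent submits her list of locations, and her cost is the sum of their distances to the facility. The lists cannot be checked and no money changes hands. We look for mechanisms that are \emph{strategyproof}, meaning that a false list never lowers an agent's expected cost, and whose expected social cost is within a small factor of the optimum. \citet{PT09} posed this as one of their two extensions of the basic facility game, the other being the game with two facilities. On the line it is also the problem of fitting a constant under absolute loss to data supplied by strategic agents \citep{DFP10}.

With one location per agent, the median is both strategyproof and optimal \citep{Moulin80}. With several locations per agent it is manipulable, since an agent can move all her locations to her own median. \citet{DFP10} showed that a median of the agents' medians has ratio $3$ and that no deterministic mechanism does better. \citet{PT09} proposed following the median of a random agent, chosen in proportion to her size, and analyzed this rule for two agents. \citet{LWZ09} extended the analysis to $n$ agents. The ratio is $3-2/n$ for agents of equal size, so it also tends to $3$. They also proved a lower bound of $1.33$ for all randomized mechanisms. To our knowledge, the gap between $1.33$ and $3$ has remained open since then.

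Tight bounds are known in the related setting of classification, where the outcome set is finite. With two outcomes the optimal ratio is $2$ \citep{MPR12}, and there are larger outcome sets for which it is $3-2/n$ \citep{MAMR11}. Neither lower bound carries over to the line, where the mechanism has many more outcomes to work with. Recent progress on multiple facilities \citep{MP26,Jia26,AMS26} and on regression \citep{HPMTC26} concerns agents who hold a single point.

\subsection{Our contribution and techniques}

We close the gap. Let $\omega_i$ be the fraction of all locations that agent $i$ controls, let $\omega(S)=\sum_{i\in S}\omega_i$, and define
\begin{align}\label{eq:ratios}
\rtree(\omega)=\max_{S\subseteq\{1,\dots,n\}}\frac{1}{\omega(S)^2+(1-\omega(S))^2},
\qquad
\rdict(\omega)=1+\frac{2}{\sum_i \omega_i/(1-\omega_i)} .
\end{align}
We always have $\rtree\le2$, with equality when the agents can be split into two groups of equal total size. For agents of equal size, $\rdict=3-2/n$.

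Our upper bound has a parallel in the work of \citet{MP26}. They improved the ratio $4$ for two facilities by finding a second mechanism with the same ratio, identifying an instance parameter along which the two guarantees move in opposite directions, and randomizing between the mechanisms. Here the right parameter belongs to each \emph{cut} of the line, not to the whole instance. The \emph{dissent} of a cut is the total size of the agents whose median lies on the side with fewer locations. Random dictatorship is worst when the dissent is near $0$, where the median mechanism is optimal. The median mechanism is worst when the dissent is $1/2$, where random dictatorship loses only a factor $2$. A mixture of the two has ratio at most $7/3$. Mixing over all quantiles does better.

\begin{informal}[Theorems~\ref{thm:sp} and~\ref{thm:approx}]
On the line and on every tree, the Concordant Pair mechanism is strategyproof and has approximation ratio at most $\rtree(\omega)\le 2$.
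\end{informal}

At each cut, this mechanism behaves like the two-outcome rule of \citet{MPR12}. What we add is that the decisions at all cuts can be realized by a single random location, and that their guarantees add up.

The lower bound is the harder part. Suppose that all locations are at $0$ or $1$. By occasionally placing the facility far away, a mechanism can add the same amount to the cost of every location. This works like a payment, and it could be used to find out how strongly an agent prefers $0$ to $1$. We prove that this is impossible. In the limit of many locations, if every agent has a strict majority of her locations at one point, then the outcome can essentially depend only on those points (Proposition~\ref{prop:top}). The proof merges agents into blocks and compares the incentive constraints of two blocks along a segment of types.

\begin{informal}[Theorem~\ref{thm:lb-tree}]
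No strategyproof mechanism on the line or on a tree has ratio below $\rtree(\omega)$ once the agents control sufficiently many locations. In particular, the optimal ratio on the line is $2$.
\end{informal}

The reduction does not use the geometry of the space, so it also settles the problem beyond trees.

\begin{informal}[Theorem~\ref{thm:lb-dict}]
On every network that contains a cycle, and in $\R^D$ for every $D\ge2$, the optimal ratio is $\rdict(\omega)$ in the same limit. It is attained by a random dictatorship.
\end{informal}

The upper bound in this last statement is due to \citet{MAMR11}. Their lower bound for finite outcome sets rests on the random dictatorship theorem of \citet{Gibbard77}. Our reduction is also related to results showing that strategyproof lotteries must ignore cardinal information, either on the unrestricted utility domain \citep{Hylland80,DPS07} or under a continuity assumption \citep{EMMS20}. Our preferences are restricted by the metric and we assume no continuity, so we give a direct proof.

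\section{Preliminaries}\label{sec:prelim}

Let $(\Omega,d)$ be a metric space with at least two points in which closed balls are compact. Write $d_z$ for the function $d(z,\cdot)$. A \emph{network} is a finite connected graph with positive edge lengths and the shortest-path metric, where all points of the edges belong to $\Omega$. A \emph{tree} is a network without cycles, or the line $\R$. The space $\R^D$ carries the Euclidean metric.

The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$. Agent $i$ controls $w_i\ge1$ locations. The counts $w=(w_1,\dots,w_n)$ are public, and $\omega_i=w_i/\sum_jw_j$. The \emph{type} $\mu_i$ of agent $i$ is the empirical distribution of her locations, and $\prof=(\mu_1,\dots,\mu_n)$ is the \emph{profile}. For a finitely supported $\mu$ and a function $c$, let $\ip{\mu}{c}=\sum_t\mu(t)c(t)$.

A \emph{mechanism} $f$ maps each profile to a random facility location $Z$. We identify its output with the function $f(\prof)\colon t\mapsto\E\, d(Z,t)$. After normalization, the cost of agent $i$ is $\ip{\mu_i}{f(\prof)}$, and
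\[
\SC(f,\prof)=\sum_i\omega_i\ip{\mu_i}{f(\prof)},\qquad
\OPT(\prof)=\min_{z\in\Omega}\sum_i\omega_i\ip{\mu_i}{d_z}.
\]
The mechanism has \emph{ratio at most $\rho$} if $\SC(f,\prof)\le\rho\OPT(\prof)$ for every profile.

\begin{definition}[Strategyproofness]
A mechanism $f$ is \emph{strategyproof} if $\ip{\mu_i}{f(\prof)}\le\ip{\mu_i}{f(\mu_i',\prof_{-i})}$ for every profile $\prof$, every agent $i$, and every report $\mu_i'$ of $w_i$ locations.
\end{definition}

Our upper bounds hold for all counts. For the lower bounds we scale the counts while keeping $\omega$ fixed.

\begin{definition}[Achievable ratio]
A number $\rho$ is \emph{achievable} for $(\Omega,w)$ if, for infinitely many integers $m\ge1$, some strategyproof mechanism for the counts $mw$ has ratio at most $\rho$.
\end{definition}

If $\rho$ is not achievable, then for all sufficiently large $m$ every strategyproof mechanism has ratio greater than $\rho$.

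The \emph{top} $z_i$ of agent $i$ is a minimizer of $z\mapsto\ip{\mu_i}{d_z}$, chosen by a fixed rule. On the line, the \emph{median mechanism} returns the $\omega$-weighted median of the tops. \emph{Random dictatorship} returns $z_i$ with probability $\omega_i$.

On a tree, a \emph{cut} is a point that is not a vertex. Removing a cut leaves two \emph{sides}, and $d(z,t)$ is the total length of the cuts that separate $z$ from $t$. We ignore the finitely many cuts that coincide with a location or a top, whether true or reported. We use the following fact:
\begin{align}\label{eq:majority}
\text{if a side $H$ of a cut has }\mu_i(H)>1/2,\text{ then }z_i\in H .
\end{align}
Indeed, otherwise moving from $z_i$ to the cut would strictly lower the cost of agent $i$.

\begin{definition}[Dissent]
For a cut, choose a side $H$ with $\theta=\sum_i\omega_i\mu_i(H)\le1/2$ and call it the \emph{light} side. The \emph{dissent} of the cut is $x=\omega(\{i: z_i\in H\})$.
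\end{definition}

By \eqref{eq:majority}, an agent whose top lies in $H$ has $\mu_i(H)\ge1/2$. Hence $\theta\ge x/2$.

\section{The Concordant Pair Mechanism on Trees}\label{sec:mech}

This section defines our mechanism, proves that it is strategyproof, and bounds its ratio through the dissent. Let
\[
G(x)=\frac{x^2}{x^2+(1-x)^2},\qquad x\in[0,1].
\]
This function is increasing and satisfies $G(0)=0$ and $G(x)+G(1-x)=1$. To interpret it, draw two agents independently according to $\omega$ and condition on their tops lying on the same side of a cut. A side whose tops have total size $x$ then receives the pair with probability $G(x)$.

\begin{definition}[Concordant Pair mechanism]\label{def:cp}
Let $T$ be the subtree spanned by the reported tops, and call the tops and the branch points of $T$ its \emph{nodes}. For a set $B$, let $x_B=\omega(\{i:z_i\in B\})$. The mechanism opens the facility at a node $q$ with probability
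\[
1-\sum_{B}G(x_B),
\]
where $B$ ranges over the components of $T\setminus\{q\}$.
\end{definition}

\begin{lemma}\label{lem:cp}
Definition~\ref{def:cp} gives a probability distribution, and $\Pr[Z\in H]=G(x_H)$ for each side $H$ of each cut.
\end{lemma}

\begin{proof}
The claim is clear if $T$ is a single point, so assume it is not. Fix a node $q$. For each component $B$ we have $(1-x_B)^2\ge\sum_{B'\ne B}x_{B'}^2$. Thus $G(x_B)\le x_B^2/\sum_{B'}x_{B'}^2$, and the mass of $q$ is nonnegative.

For cuts inside $T$, we show that $H$ has mass $G(x_H)$ by induction on the number of nodes in $H$. Let $q$ be the node of $H$ nearest to the cut. One component of $T\setminus\{q\}$ contains the cut, and its tops have total size $1-x_H$. By induction, each other component $B$ has mass $G(x_B)$. These terms cancel against the mass of $q$, so $H$ has mass $1-G(1-x_H)=G(x_H)$. Adding the two sides of a cut shows that the total mass is $1$. For a cut outside $T$, one side contains all of $T$, and the claim follows from $G(0)=0$ and $G(1)=1$.
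\end{proof}

\xhdr{The mechanism as a mixture.}
On the line, draw a level $L\in(0,1]$ with distribution function $G$. Return the largest top $z$ such that the tops in $[z,\infty)$ have total size at least $L$. This gives the distribution in Lemma~\ref{lem:cp}, so Concordant Pair is a report-independent mixture of quantile rules. The median mechanism is the case $L=1/2$, and random dictatorship is the case of a uniform $L$.

\subsection{Truthfulness of the Concordant Pair mechanism}

\begin{theorem}\label{thm:sp}
The Concordant Pair mechanism is strategyproof on every tree.
\end{theorem}

\begin{proof}
Fix agent $i$ and the other reports. Her cost is an integral over cuts. A cut with a side $H$ contributes
\[
\mu_i(H)+\bigl(1-2\mu_i(H)\bigr)\Pr[Z\in H].
\]
By Lemma~\ref{lem:cp}, her report affects $\Pr[Z\in H]$ only through whether her reported top lies in $H$, and the probability is larger if it does. By \eqref{eq:majority}, her true top lies in $H$ when $\mu_i(H)>1/2$ and outside $H$ when $\mu_i(H)<1/2$. So the truthful report minimizes the contribution of every cut at once.
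\end{proof}

The same proof applies to each fixed quantile rule. On the line, the mechanism therefore stays strategyproof even if the agents know $L$.

\subsection{Approximation analysis by dissent}

\begin{lemma}\label{lem:dissent}
Let $\Gamma(0)=0$. Suppose that at every cut, a mechanism opens the facility on the light side with probability at most $\Gamma(x)$, where $x$ is the dissent of the cut. Then its ratio is at most
\[
\max\Bigl\{1+2\,\Gamma(x)\,\frac{1-x}{x}\;:\;x=\omega(S),\ \emptyset\ne S\subseteq N\Bigr\}.
\]
\end{lemma}

\begin{proof}
A cut contributes $\theta$ to the social cost if the facility is on the heavy side, and $1-\theta\ge\theta$ otherwise. So it contributes at least $\theta$ to $\OPT$, and at most $\theta+\Gamma(x)(1-2\theta)$ to the cost of the mechanism. If $x=0$, this is $\theta$. If $x>0$, then $\theta\ge x/2$ gives $1-2\theta\le2\theta(1-x)/x$. Integrating over the cuts proves the lemma.
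\end{proof}

The lemma makes the complementarity explicit. Random dictatorship has $\Gamma(x)=x$ and loses a factor $3-2x$ at a cut. The median mechanism loses nothing for $x<1/2$ and a factor $(2-x)/x$ for $x\ge1/2$. Running them with probabilities $2/3$ and $1/3$ loses at most $7/3$ at every cut. This bound is reached only as $x\to0$ and at $x=1/2$, where the median jumps. The function $G$ smooths out the jump.

\begin{theorem}\label{thm:approx}
On every tree, the Concordant Pair mechanism has ratio at most $\rtree(\omega)\le2$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:dissent} with $\Gamma=G$, and note that
\[
1+2\,G(x)\,\frac{1-x}{x}=1+\frac{2x(1-x)}{x^2+(1-x)^2}=\frac{1}{x^2+(1-x)^2}\le2. \qedhere
\]
\end{proof}

\section{Lower Bounds on the Approximation Ratio of Any Strategyproof Mechanism}\label{sec:lb}

We first reduce an arbitrary mechanism to one that sees only the tops. We then derive the bound for trees, and finally the bound for cycles and Euclidean spaces.

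\subsection{Reduction to rules that see only the tops}

Let $\K$ be the set of functions of the form
\begin{align}\label{eq:K}
c(t)=\beta+\int d(z,t)\,dY(z),
\end{align}
where $\beta\ge0$ and $Y$ is a probability distribution on $\Omega$ with finite first moment. The constant $\beta$ accounts for very distant outcomes that occur with very small probability. Every $c\in\K$ is nonnegative and $1$-Lipschitz, and satisfies $c(s)+c(t)\ge d(s,t)$. In particular, $c(v)=0$ implies $c=d_v$.

The next lemma lets us work with arbitrary real masses. Its proof is a compactness argument, given in Appendix~\ref{app:limit}.

\begin{lemma}\label{lem:limit}
For every $t_0\in\Omega$ and $M\ge0$, the set $\{c\in\K:c(t_0)\le M\}$ is compact under pointwise convergence. Moreover, if $\rho$ is achievable, then there is a map $g$ from profiles of arbitrary finitely supported distributions to $\K$ such that, for all $\prof$, $i$, $\mu_i'$ and $z$,
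\begin{align}\label{eq:g}
\ip{\mu_i}{g(\prof)}\le\ip{\mu_i}{g(\mu_i',\prof_{-i})},
\qquad
\sum_j\omega_j\ip{\mu_j}{g(\prof)}\le\rho\sum_j\omega_j\ip{\mu_j}{d_z}.
\end{align}
\end{lemma}

A \emph{block} of agents with a common type cannot gain by a joint misreport. To see this, change their reports one at a time. Each change weakly raises the cost of the common type. This observation is standard \citep{LSWZ10}, and it lets us treat a block as one agent.

The following lemma is the core of the lower bound. For a finite set $V$ with $|V|\ge2$, let $\Delta$ be the set of distributions on $V$ with full support. Openness is understood relative to $\Delta$.

\begin{lemma}[Two-block lemma]\label{lem:two}
Let $y\colon\Delta\times\Delta\to\R^V$ satisfy
\[
\ip{\mu}{y(\mu,\nu)}\le\ip{\mu}{y(\mu',\nu)},\qquad
\ip{\nu}{y(\mu,\nu)}\le\ip{\nu}{y(\mu,\nu')}
\]
for all $\mu,\mu',\nu,\nu'\in\Delta$. Let $R,R'\subseteq\Delta$ be nonempty, open and convex. If $\mu\mapsto y(\mu,\mu)$ is constant on $R$ and constant on $R'$, then $y$ is constant on $R\times R'$.
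\end{lemma}

\begin{proof}
Let $U(\mu,\nu)=\ip{\mu}{y(\mu,\nu)}$ be the cost of the first block. For fixed $\nu$, it equals $\min_{\mu'}\ip{\mu}{y(\mu',\nu)}$. It is therefore concave and locally Lipschitz in $\mu$, and the linear function $\ip{\cdot}{y(\mu,\nu)}$ supports it at $\mu$. It follows that along a segment $\mu_s=\nu+s(\mu-\nu)$, and for any $\nu'$,
\begin{align}\label{eq:envelope}
\frac{d}{ds}U(\mu_s,\nu')=\ip{\mu-\nu}{y(\mu_s,\nu')}\qquad\text{for almost every }s\in[0,1].
\end{align}

\xhdr{Step 1: both types in $R'$.}
Let $y_0$ be the value of $y$ on the diagonal of $R'$, and let $\mu,\nu\in R'$. Put $p(a,b)=\ip{\mu-\nu}{y(\mu_a,\mu_b)}$. Adding the incentive constraints between two types on the segment shows that $p$ is nonincreasing in $a$, and likewise in $b$. Hence $p(0,0)\ge p(a,0)\ge p(a,a)$, and both ends equal $\ip{\mu-\nu}{y_0}$. Integrating \eqref{eq:envelope} with $\nu'=\nu$ gives
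\[
U(\mu,\nu)=\ip{\nu}{y_0}+\ip{\mu-\nu}{y_0}=\ip{\mu}{y_0}.
\]

\xhdr{Step 2: moving within $R'$ does not affect the other block's cost.}
Let $\nu,\nu'\in R'$, and let $\mu\in\Delta$ be arbitrary. Define $\varphi(s)=U(\mu_s,\nu)-U(\mu_s,\nu')$. Since $s(\mu-\nu)=\mu_s-\nu$, equation \eqref{eq:envelope} gives, for almost every $s$,
\[
s\,\varphi'(s)=\varphi(s)-\ip{\nu}{y(\mu_s,\nu)-y(\mu_s,\nu')}\ge\varphi(s).
\]
The inequality is the incentive constraint of the second block when its type is $\nu$. Thus $\varphi(s)/s$ is nondecreasing on $(0,1]$. For small $s$ we have $\mu_s\in R'$, so $\varphi(s)=0$ by Step 1. Hence $\varphi(1)\ge0$, that is, $U(\mu,\nu)\ge U(\mu,\nu')$. Exchanging $\nu$ and $\nu'$ gives equality.

So for $\nu\in R'$, the cost of the first block is a concave function $U_1(\mu)$ of its own type alone. By symmetry, for $\mu\in R$, the cost of the second block is a concave function $U_2(\nu)$.

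\xhdr{Step 3: the outcome is constant.}
Choose $\mu^*\in R$ at which $U_1$ is differentiable. Only one linear function supports $U_1$ at $\mu^*$, so $y(\mu^*,\nu)$ equals a fixed vector $y^*$ for all $\nu\in R'$. Then $U_2(\nu)=\ip{\nu}{y^*}$ on the open set $R'$. For $(\mu,\nu)\in R\times R'$, the function $\ip{\cdot}{y(\mu,\nu)}$ supports $U_2$ at $\nu$, which forces $y(\mu,\nu)=y^*$.
\end{proof}

\begin{proposition}[Top rule]\label{prop:top}
If $\rho$ is achievable, then there are functions $c_{\tops}\in\K$, one for each $\tops\in\Omega^n$, with the following properties.
\begin{itemize}
\item[(T1)] If $\tops'$ differs from $\tops$ only in coordinate $i$, then $c_{\tops}(z_i)+c_{\tops}(t)\le c_{\tops'}(z_i)+c_{\tops'}(t)$ for all $t\in\Omega$.
\item[(T2)] If the finitely supported types $\mu_i$ satisfy $\mu_i(z_i)\ge1/2$ for all $i$, then $\sum_i\omega_i\ip{\mu_i}{c_{\tops}}\le\rho\sum_i\omega_i\ip{\mu_i}{d_z}$ for all $z\in\Omega$.
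\end{itemize}
\end{proposition}

\begin{proof}
Take $g$ from Lemma~\ref{lem:limit}. Fix a finite $V\subseteq\Omega$ with $|V|\ge2$, and let $R_v=\{\mu\in\Delta:\mu(v)>1/2\}$ for $v\in V$. Partition $N$ into blocks and assign a point $v_B\in V$ to each block $B$. We claim that the restriction of $g(\prof)$ to $V$ is the same for all profiles in which each block $B$ has a common type in $R_{v_B}$. We use induction on the number of blocks.

Suppose there is one block, with type $\mu\in R_v$, and let $c$ be the outcome. If everyone reports the point mass $\delta_v$, then \eqref{eq:g} forces the outcome $d_v$. Hence $\ip{\mu}{c}\le\ip{\mu}{d_v}$. On the other hand, $c(t)\ge d(v,t)-c(v)$ for $t\ne v$, so
\[
\ip{\mu}{c}\ge\ip{\mu}{d_v}+(2\mu(v)-1)\,c(v).
\]
Therefore $c(v)=0$ and $c=d_v$.

With more blocks, choose two of them, $B$ and $C$, and fix the types of the others in their regions. Let $y(\mu,\nu)$ be the restriction of $g$ to $V$ when $B$ has type $\mu$ and $C$ has type $\nu$. On the diagonal, $B\cup C$ is a single block. By induction, $y(\mu,\mu)$ is constant on each $R_v$, so Lemma~\ref{lem:two} shows that $y$ is constant on $R_{v_B}\times R_{v_C}$. Since $B$ and $C$ were arbitrary, the claim follows.

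Apply the claim to the partition into singletons. For $\tops\in V^n$, let $c_{\tops}$ be the value of $g$ at some profile with $\mu_i\in R_{z_i}$ for all $i$. Every distribution on $V$ with $\mu(z_i)\ge1/2$ is a limit of types in $R_{z_i}$. Taking such limits in \eqref{eq:g} gives (T2) for types supported on $V$. The particular type $(\delta_{z_i}+\delta_t)/2$ gives (T1) for points of $V$.

It remains to pass from $V$ to $\Omega$. By (T2) with point masses, $c_{\tops}(z_1)\le M_{\tops}$, where $M_{\tops}=\rho\sum_i\omega_i\,d(z_1,z_i)/\omega_1$ does not depend on $V$. The product of the sets $\{c\in\K:c(z_1)\le M_{\tops}\}$ over $\tops\in\Omega^n$ is compact by Lemma~\ref{lem:limit} and Tychonoff's theorem. Each instance of (T1) or (T2) is a closed condition, and any finitely many of them can be met by taking $V$ large enough. Hence all of them can be met together.
\end{proof}

From now on we fix such a top rule. By (T2), the outcome is $d_v$ when all tops equal $v$.

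\begin{lemma}[Moving a block]\label{lem:move}
Suppose a set of agents with common top $v$ moves to the top $v'$, and the outcome changes from $c$ to $c'$. Then
\[
c(v)+c(v')=c'(v)+c'(v').
\]
Moreover, $c'-c$ attains its maximum over $\Omega$ at $v$ and its minimum at $v'$.
\end{lemma}

\begin{proof}
Let $h=c'-c$. Moving the agents one at a time and applying (T1) gives $h(v)+h(t)\ge0$ for all $t$. Moving them back gives $h(v')+h(t)\le0$ for all $t$. Together these imply $h(v)+h(v')=0$, and then $h(v')\le h(t)\le h(v)$.
\end{proof}

\subsection{A tight bound on trees}

Fix a nonempty proper subset $S\subset N$. Write $c_{uv}$ for the outcome when $S$ has top $u$ and $N\setminus S$ has top $v$. Since $c_{uu}=d_u$, Lemma~\ref{lem:move} gives
\begin{align}\label{eq:between}
c_{uv}(u)+c_{uv}(v)=d(u,v).
\end{align}
Let $u\ne v$ and $x=\omega(S)$. Give each agent of $S$ the type $(\delta_u+\delta_v)/2$, and give everyone else the type $\delta_v$. By \eqref{eq:between}, the social cost of $c_{uv}$ is $x\,d(u,v)/2+(1-x)\,c_{uv}(v)$. A facility at $v$ costs $x\,d(u,v)/2$. So (T2) yields
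\begin{align}\label{eq:share}
\frac{c_{uv}(v)}{d(u,v)}\le\frac{\rho-1}{2}\cdot\frac{x}{1-x}.
\end{align}

\begin{theorem}\label{thm:lb-tree}
In every space $\Omega$ as in Section~\ref{sec:prelim}, every achievable $\rho$ satisfies $\rho\ge\rtree(\omega)$. On every tree, the smallest achievable ratio is exactly $\rtree(\omega)$.
\end{theorem}

\begin{proof}
Exchanging the roles of the two blocks in \eqref{eq:share} bounds $c_{uv}(u)/d(u,v)$ by $\frac{\rho-1}{2}\cdot\frac{1-x}{x}$. Adding the two bounds and using \eqref{eq:between}, we get
\[
1\le\frac{\rho-1}{2}\Bigl(\frac{x}{1-x}+\frac{1-x}{x}\Bigr),
\qquad\text{that is,}\qquad
\rho\ge\frac{1}{x^2+(1-x)^2}.
\]
Now maximize over $S$. The second statement follows from Theorems~\ref{thm:sp} and~\ref{thm:approx}.
\end{proof}

For $n$ agents of equal size, the optimal ratio on the line is thus $2$ when $n$ is even and $2n^2/(n^2+1)$ when $n$ is odd.

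\subsection{A tight bound on cycles and in Euclidean spaces}

We now show that outside trees, a small group must receive more influence than $G$ gives it. If $\Omega$ is a network with a cycle, fix a shortest cycle $\mathcal C$ and call its length $3\ell$. We use two facts, proved in Appendix~\ref{app:network}.
\begin{itemize}
\item[(N1)] Every arc of $\mathcal C$ shorter than $3\ell/2$ is the unique shortest path between its endpoints.
\item[(N2)] If $u,v,r$ are equally spaced on $\mathcal C$, then $d(z,u)+d(z,v)+d(z,r)\ge2\ell$ for all $z\in\Omega$.
\end{itemize}
A \emph{segment} $[u,v]$ will mean a line segment in $\R^D$ or an arc as in (N1).

\begin{lemma}\label{lem:alpha}
Let $\Omega$ be a network with a cycle, or $\R^D$ with $D\ge2$. For each nonempty proper $S\subset N$ there is $\alpha(S)\in[0,1]$ such that, for every segment $[u,v]$,
\[
c_{uv}=\alpha(S)\,d_u+(1-\alpha(S))\,d_v .
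\]
In particular, $\alpha(S)+\alpha(N\setminus S)=1$.
\end{lemma}

\begin{proof}
Represent $c_{uv}$ as in \eqref{eq:K}. By \eqref{eq:between}, we have $\beta=0$ and the distribution $Y_{uv}$ is supported on $[u,v]$. Parametrize the segment by arc length from $u$, and let $t\in[u,v]$. For $z\in[u,v]$,
\[
d(z,t)+d(z,v)=d(t,v)+2(t-z)_+,\qquad d(z,u)+d(z,t)=d(u,t)+2(z-t)_+ .
\]
Apply Lemma~\ref{lem:move} to the move of $N\setminus S$ from $v$ to $t$, and to the move of $S$ from $u$ to $t$. This gives
\begin{align}\label{eq:tails}
\int(t-z)_+\,dY_{uv}(z)=c_{ut}(t),\qquad
\int(z-t)_+\,dY_{uv}(z)=c_{tv}(t).
\end{align}
Take right derivatives in $t$. The first identity shows that the distribution function of $Y_{uv}$ on $[u,v)$ does not change when the segment is extended beyond $v$. In particular, the atom $Y_{uv}(\{u\})$ depends only on $u$ and on the direction $e$ of the segment. Call it $\pi(u,e)$. The second identity shows that $Y_{uv}((t,v])=Y_{tv}((t,v])$. Therefore
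\begin{align}\label{eq:cdf}
Y_{uv}([u,t])=\pi(t,e)\qquad\text{for all }t\in[u,v),
\end{align}
and $\pi(\cdot,e)$ is nondecreasing as we travel in direction $e$. It suffices to prove that $\pi$ is constant, because then \eqref{eq:cdf} says that $Y_{uv}$ has mass $\pi$ at $u$ and mass $1-\pi$ at $v$.

\xhdr{Networks.}
Travelling once around $\mathcal C$ shows that $\pi$ is constant in each of the two directions. Call the constants $\pi_+$ and $\pi_-$. Let $u,v,r$ be equally spaced on $\mathcal C$, in the positive direction. By \eqref{eq:cdf},
\[
c_{uv}(v)+c_{uv}(r)=(1+\pi_+)\ell,\qquad c_{ur}(v)+c_{ur}(r)=(1+\pi_-)\ell .
\]
The two sums are equal by Lemma~\ref{lem:move}, so $\pi_+=\pi_-$.

\xhdr{Euclidean spaces.}
Let $e,e'$ be unit vectors, and put $v=u+\varepsilon e$ and $r=u+\varepsilon e'$. The distribution function of $Y_{uv}$ on $[u,v)$ is the restriction of one fixed right-continuous function. Hence the mass of the open segment $(u,v)$ tends to $0$ as $\varepsilon\to0$, and the same holds for $Y_{ur}$. By Lemma~\ref{lem:move}, $c_{uv}(v)+c_{uv}(r)=c_{ur}(v)+c_{ur}(r)$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
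\[
\bigl(\pi(u,e)-\pi(u,e')\bigr)\bigl(2-\|e-e'\|\bigr)=0 .
\]
So $\pi(u,e)=\pi(u,e')$ whenever $e'\ne-e$. Since $D\ge2$, we can pass through a third direction, and $\pi$ does not depend on the direction at all. A function that is nondecreasing in every direction is constant.
\end{proof}

\begin{lemma}\label{lem:three}
In the setting of Lemma~\ref{lem:alpha}, every partition of $N$ into nonempty sets $A,B,C$ satisfies $\alpha(A)+\alpha(B)+\alpha(C)\ge1$.
\end{lemma}

\begin{proof}
Give $A,B,C$ the tops $u,v,r$, and let $c$ be the outcome. We take the three points equally spaced on $\mathcal C$ in a network, and not collinear in $\R^D$. Write $a=\alpha(A)$. By Lemma~\ref{lem:alpha}, moving $C$ to $v$ produces the outcome $c_1=a\,d_u+(1-a)\,d_v$, and moving $B$ to $r$ produces the outcome $c_2=a\,d_u+(1-a)\,d_r$.

\xhdr{Networks.}
Lemma~\ref{lem:move} gives $c(v)+c(r)=c_1(v)+c_1(r)=(1+\alpha(A))\ell$. Adding the two symmetric identities,
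\[
2\bigl(c(u)+c(v)+c(r)\bigr)=\bigl(3+\alpha(A)+\alpha(B)+\alpha(C)\bigr)\ell .
\]
The left side is at least $4\ell$ by (N2).

\xhdr{Euclidean spaces.}
By Lemma~\ref{lem:move}, $c-c_1$ attains its maximum at $v$, and $c-c_2$ attains its minimum at $v$. Let $e_0=(v-r)/\|v-r\|$. On the ray $\{v+se_0:s\ge0\}$, the difference $c_1-c_2=(1-a)(d_v-d_r)$ is constant. So on this ray $c-c_2$ is also largest at $v$, and it therefore equals its global minimum along the whole ray.

Represent $c$ as in \eqref{eq:K}, let $\bar z$ be the mean of $Y$, and let $\bar z_2=au+(1-a)r$. For each unit vector $e$, dominated convergence gives
\[
\lim_{s\to\infty}(c-c_2)(v+se)=\beta-e\cdot(\bar z-\bar z_2).
\]
We have just shown that the left side is smallest at $e=e_0$. Hence $\bar z-\bar z_2$ is a multiple of $v-r$. This means that $\bar z$ lies in the plane of $u,v,r$, and that its barycentric coordinate at $u$ is $\alpha(A)$. By symmetry, its coordinates at $v$ and $r$ are $\alpha(B)$ and $\alpha(C)$. The three coordinates sum to $1$.
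\end{proof}

\begin{theorem}\label{thm:lb-dict}
On every network that contains a cycle, and in $\R^D$ for every $D\ge2$, the smallest achievable ratio is exactly $\rdict(\omega)$.
\end{theorem}

\begin{proof}
Let $\rho$ be achievable, and put $Q=\sum_i\omega_i/(1-\omega_i)$. Let $A,B$ be disjoint and nonempty with $A\cup B\ne N$, and let $C$ be the set of remaining agents. Lemmas~\ref{lem:alpha} and~\ref{lem:three} give $\alpha(A\cup B)=1-\alpha(C)\le\alpha(A)+\alpha(B)$. Applying this repeatedly,
\[
1=\alpha(\{1,\dots,n-1\})+\alpha(\{n\})\le\sum_i\alpha(\{i\}).
\]
By \eqref{eq:share} with $S=\{i\}$, we have $\alpha(\{i\})\le\frac{\rho-1}{2}\cdot\frac{\omega_i}{1-\omega_i}$. Summing over $i$ gives $\rho\ge1+2/Q=\rdict(\omega)$.

For completeness we prove the matching upper bound of \citet{MAMR11}. Open the facility at $z_i$ with probability $\omega_i/((1-\omega_i)Q)$. This is strategyproof, because an agent's report matters only when her top is used. Let $z^*$ be optimal and let $o_i=\ip{\mu_i}{d_{z^*}}$. Agent $i$ pays at most $o_i$ at $z_i$, so $d(z_i,z^*)\le2o_i$ by the triangle inequality. The social cost of $z_i$ is therefore at most $\OPT(\prof)+2(1-\omega_i)o_i$. Its expectation is at most $\OPT(\prof)+\frac2Q\sum_i\omega_io_i=(1+2/Q)\OPT(\prof)$.
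\end{proof}

\section{Conclusion}

For agents with multiple locations, the optimal randomized ratio on the line is $2$, which closes the interval $[1.33,3]$. The same value holds on every tree, while a single cycle or a second Euclidean dimension raises it to $3$. The upper bound comes from balancing complementary rules at each cut, and the lower bounds come from a reduction to rules that see only the tops.

Our lower bounds hold as the number of locations grows, and the compactness argument gives no rate of convergence. The optimal ratio for a fixed small number of locations per agent remains open. So does the classification of other normed spaces: under the $\ell_1$ norm, costs separate by coordinate and the ratio $\rtree$ is achievable in every dimension. It would also be interesting to determine the best ratio for two facilities when agents control several locations.

\begin{thebibliography}{99}

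\bibitem[Aziz et~al.(2026)]{AMS26}
H.~Aziz, S.~Mackenzie, and M.~Suzuki.
Anchoring for truthfulness: The random-anchor volume mechanism for multi-facility location.
arXiv:2608.16550, 2026.

\bibitem[Dekel et~al.(2010)]{DFP10}
O.~Dekel, F.~Fischer, and A.~D. Procaccia.
Incentive compatible regression learning.
\emph{Journal of Computer and System Sciences}, 76(8), 2010.

\bibitem[Dutta et~al.(2007)]{DPS07}
B.~Dutta, H.~Peters, and A.~Sen.
Strategy-proof cardinal decision schemes.
\emph{Social Choice and Welfare}, 28, 2007.

\bibitem[Ehlers et~al.(2020)]{EMMS20}
L.~Ehlers, D.~Majumdar, D.~Mishra, and A.~Sen.
Continuity and incentive compatibility in cardinal mechanisms.
\emph{Journal of Mathematical Economics}, 88, 2020.

\bibitem[Gibbard(1977)]{Gibbard77}
A.~Gibbard.
Manipulation of schemes that mix voting with chance.
\emph{Econometrica}, 45(3), 1977.

\bibitem[Huang et~al.(2026)]{HPMTC26}
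Y.~Huang, Y.~Pan, M.~Mitzenmacher, M.~Tambe, and Y.~Chen.
Tight efficiency guarantees for strategyproof linear regression.
arXiv:2609.33976, 2026.

\bibitem[Hylland(1980)]{Hylland80}
A.~Hylland.
Strategy proofness of voting procedures with lotteries as outcomes and infinite sets of strategies.
Manuscript, 1980.

\bibitem[Jia(2026)]{Jia26}
J.~Jia.
Product gap mechanisms for multi-facility location.
arXiv:2608.19633, 2026.

\bibitem[Lu et~al.(2009)]{LWZ09}
P.~Lu, Y.~Wang, and Y.~Zhou.
Tighter bounds for facility games.
In \emph{WINE}, 2009.

\bibitem[Lu et~al.(2010)]{LSWZ10}
P.~Lu, X.~Sun, Y.~Wang, and Z.~A. Zhu.
Asymptotically optimal strategy-proof mechanisms for two-facility games.
In \emph{EC}, 2010.

\bibitem[Ma and Peng(2026)]{MP26}
M.~Ma and B.~Peng.
Breaking the 4-approximation barrier in strategyproof two-facility location.
arXiv:2608.09061, 2026.

\bibitem[Meir et~al.(2011)]{MAMR11}
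R.~Meir, S.~Almagor, A.~Michaely, and J.~S. Rosenschein.
Tight bounds for strategyproof classification.
In \emph{AAMAS}, 2011.

\bibitem[Meir et~al.(2012)]{MPR12}
R.~Meir, A.~D. Procaccia, and J.~S. Rosenschein.
Algorithms for strategyproof classification.
\emph{Artificial Intelligence}, 186, 2012.

\bibitem[Moulin(1980)]{Moulin80}
H.~Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35(4), 1980.

\bibitem[Procaccia and Tennenholtz(2009)]{PT09}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
In \emph{EC}, 2009.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:limit}}\label{app:limit}

\xhdr{Compactness.}
Consider the pairs $(Y,\kappa)$ with $\int d(z,t_0)\,dY(z)\le\kappa\le M$, where distributions carry the weak topology. The distributions that occur form a tight family, by Markov's inequality and the compactness of closed balls. The integral is lower semicontinuous in $Y$, so the set of pairs is closed. It is therefore compact by Prokhorov's theorem. Map a pair to the function
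\[
t\mapsto\kappa+\int\bigl(d(z,t)-d(z,t_0)\bigr)\,dY(z).
\]
For each $t$ the integrand is bounded and continuous, so the map is continuous for pointwise convergence. Its image is exactly $\{c\in\K:c(t_0)\le M\}$, with $\beta=\kappa-\int d(z,t_0)\,dY(z)$.

\xhdr{The limit mechanism.}
Let $I$ be an infinite set of integers such that, for each $m\in I$, there is a strategyproof mechanism $f_m$ with ratio at most $\rho$ for the counts $mw$. For each agent $i$ and each finitely supported distribution $\mu$, fix roundings $\mu^{i,m}$ whose masses are multiples of $1/(mw_i)$, whose supports lie in the support of $\mu$, and which converge to $\mu$ as $m\to\infty$. For a profile $\prof$, put
\[
g_m(\prof)=f_m\bigl(\mu_1^{1,m},\dots,\mu_n^{n,m}\bigr)\in\K .
\]
Let $V$ be the union of the supports in $\prof$. The optimum of the rounded profile is at most $\diam V$, so $g_m(\prof)$ is at most $\rho\diam V$ at some point of $V$. Being $1$-Lipschitz, it is at most $(\rho+1)\diam V$ on all of $V$. Thus the functions $g_m(\prof)$ lie in a compact subset of $\K$ that does not depend on $m$.

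Fix a nonprincipal ultrafilter on $I$, and let $g(\prof)$ be the limit of $g_m(\prof)$ along it. For every $m\in I$, both inequalities in \eqref{eq:g} hold for $g_m$ with the rounded types in place of the original ones. Each inequality is a finite sum in which the masses and the function values converge along the ultrafilter. Hence both hold for $g$. \qed

\section{Two facts about shortest cycles}\label{app:network}

\xhdr{Proof of (N1).}
Suppose that an arc shorter than $3\ell/2$ and a different path of no greater length have the same endpoints. Their union contains a cycle of length less than $3\ell$, which contradicts the choice of $\mathcal C$. \qed

\xhdr{Proof of (N2).}
Subdivide the network so that $z,u,v,r$ are vertices, and fix shortest paths from $z$ to $u$, $v$ and $r$. For each pair of these three points, form the closed walk that consists of their two paths and the arc of length $\ell$ between them. Regard each walk as a set of edges modulo $2$. Every path appears in two of the walks, so the three edge sets sum to $\mathcal C$. At least one of them, say the one for $u$ and $v$, is therefore nonempty. All its degrees are even, so it contains a cycle and has length at least $3\ell$. Thus $d(z,u)+d(z,v)+\ell\ge3\ell$, which proves (N2). \qed

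\end{document}
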